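\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathcal V}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\lv}{\mathfrak l}
\newcommand{\nn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Derivation algebras of free algebras]{Harish-Chandra modules over the derivation algebras of free algebras}
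\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be the free unital associative algebra on $n$ generators over $\C$. We classify the simple weight modules with finite-dimensional weight spaces over the Lie algebra $\Der F$. Each of them factors through the Lie algebra $W_n$ of polynomial vector fields. A non-trivial one is therefore a tensor module or the simple submodule of a term of a de Rham complex. The same holds for free alternative, Jordan and Poisson algebras. For bounded modules and $n\geqslant2$ it holds in every unital variety of algebras, and an example shows that this last statement fails for $n=1$.
\end{abstract}

\section{Introduction}

The ground field is $\C$. The symbols $\Z$, $\Z_+$ and $\N$ stand for the integers, the non-negative integers and the positive integers. We fix $n\in\N$, put $[n]=\{1,\dots,n\}$, and write $e_1,\dots,e_n$ for the standard basis of $\Z^n$.

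The Witt algebra $W_n$ consists of the derivations of $\C[t_1,\dots,t_n]$. Replacing the polynomial algebra by the free unital algebra $F$ on $n$ generators in another variety gives a Lie algebra $\Der F$, which maps onto $W_n$. The basic example is the noncommutative Witt algebra $\Der\C\langle x_1,\dots,x_n\rangle$. Lie algebras of this kind appear in formal noncommutative geometry \cite{Ko} and in the study of moduli spaces of curves \cite{MSS}. Their polynomial representations are treated, for general operads, in \cite{SST}.

A Harish-Chandra module is a weight module all of whose weight spaces have finite dimension. For reductive Lie algebras the simple ones were determined by S.~Fernando \cite{Fe} and O.~Mathieu \cite{Ma2}. Mathieu also settled the Virasoro algebra and $W_1$ in \cite{Ma1}, and Y.~Billig and V.~Futorny settled vector fields on a torus in \cite{BF}. For $W_n$, the supports were described in \cite{PS}. The simple bounded modules were found in \cite{CG} for $n=2$, in \cite{XL} for all $n$, and in \cite{LX} for the Witt superalgebras. D.~Grantcharov and V.~Serganova then classified all simple Harish-Chandra $W_n$-modules in \cite{GS}. We know of no such classification for the derivations of a noncommutative free algebra.

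For the free associative algebra on $n\geqslant2$ generators, the root spaces of $\Der F$ grow exponentially. The kernel $\kk$ of $\Der F\to W_n$ acts non-trivially on many Harish-Chandra modules, starting with the adjoint one, and on some simple weight modules as well. We prove that it acts by zero on every \emph{simple Harish-Chandra} module. Together with \cite{GS}, this classifies these modules. The theorem covers associative, alternative, Jordan and Poisson algebras. For bounded modules and $n\geqslant 2$ it covers all unital varieties.

The proof begins with a parabolic reduction of the kind used in \cite{Fe,DMP,PS,GS}. It then uses localization and traces on weight spaces, two tools from \cite{Ma2}. The main point is a trace identity which shows that elements of positive degree commuting with the partial derivatives act nilpotently. To pass from these elements to $\kk$ we use Dixmier's projector \cite[\S4.7]{Di}. Alternating sums of the same shape serve in \cite{XL,LX} to split off a Weyl algebra.

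Section 2 fixes the notation and recalls the results on $W_n$. Section 3 carries out the reduction to Levi subalgebras. Section 4 treats the modules that cannot be reduced further, see Theorems \ref{ranktwo} and \ref{rankone}. The classification is Theorem \ref{main} in Section 5, where we also examine its hypotheses.

\section{Preliminaries}

Consider a variety $\V$ of algebras with a constant $1$ and a set of multilinear operations. One of these operations is a product $ab$, not necessarily associative, with two-sided identity $1$. The free algebras of $\V$ are graded by multidegree in their generators. We call $\V$ \emph{unital} if in each free algebra the component of degree $0$ has basis $1$ and the component of degree $1$ has the generators as a basis. This holds for every non-trivial variety of algebras with one product and an identity, and for Poisson algebras.

From now on $\V$ is unital, $F$ is its free algebra on $x_1,\dots,x_n$, and $\g=\Der F$. For $a\in F$, let $a\p_i$ be the derivation that sends $x_i$ to $a$ and the other generators to $0$. Then $\g=\bigoplus_iF\p_i$ and
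$$[a\p_i,b\p_j]=(a\p_i)(b)\,\p_j-(b\p_j)(a)\,\p_i .$$
Put $d_i=x_i\p_i$ and $\h=\operatorname{span}\{d_1,\dots,d_n\}$. For $I\subset[n]$, put $d_I=\sum_{i\in I}d_i$. If $a$ has multidegree $\beta$, then $a\p_i$ has weight $\beta-e_i$. The \emph{degree} of an element of weight $\alpha$ is $|\alpha|=\alpha_1+\dots+\alpha_n$.

The algebra $\C1$ lies in $\V$, hence so does its scalar extension $\C[t_1,\dots,t_n]$. Let $a\mapsto\bar a$ be the homomorphism $F\to\C[t_1,\dots,t_n]$ with $\bar x_i=t_i$. Then $a\p_i\mapsto\bar a\,\p/\p t_i$ is a surjective homomorphism $\g\to W_n$. Its kernel $\kk$ is spanned by weight vectors of degree at least $1$.

For $J\subset[n]$, let $F_J$ be the subalgebra generated by the $x_j$ with $j\in J$. Take the free algebra on these $x_j$ and one more generator $y$, and let $B_J$ be the space of its elements $c=c(y)$ of degree one in $y$. This is an associative algebra with product $(cc')(y)=c'(c(y))$ and identity $y$. It contains the multiplications $L_a(y)=ay$ and $R_a(y)=ya$ for $a\in F_J$. We shall use the following condition on $\V$:
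\begin{equation}\label{C}\tag{C}
\text{the algebra }B_{\{1\}}\text{ is commutative.}
\end{equation}
It holds for associative algebras, where $B_{\{1\}}$ is spanned by the elements $x_1^iyx_1^j$. It then holds for alternative and Jordan algebras, since the free alternative algebra on two generators is associative and the free Jordan algebra on two generators is special \cite{ZSSS}. For Poisson algebras, $B_{\{1\}}$ is generated by the commuting elements $x_1y$ and $\{x_1,y\}$. Condition \eqref{C} also passes to subvarieties.

\begin{lemma}\label{onevar}
If \eqref{C} holds, then $a\mapsto\bar a$ maps $F_{\{1\}}$ bijectively onto $\C[t_1]$.
\end{lemma}
\begin{proof}
Write $x=x_1$. For $c\in B_{\{1\}}$ and $a\in F_{\{1\}}$ we have $c(a)=c(L_a(1))=a\,c(1)$. Taking $c=L_x^k$ shows that the span $Y$ of the elements $L_x^k(1)$ is closed under the product. Applying the same formula to each argument of an operation $\omega$ gives
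$$\omega(a_1,\dots,a_r)=a_1(a_2(\cdots(a_r\,\omega(1,\dots,1)))),$$
where $\omega(1,\dots,1)\in\C1$. So $Y$ is a subalgebra, and $Y=F_{\{1\}}$. Thus $F_{\{1\}}$ has dimension at most one in each degree.
\end{proof}

A \emph{datum} $\Sigma=(J;I_1,\dots,I_s)$ is a partition of $[n]$ into a set $J$, which may be empty, and non-empty \emph{blocks} $I_1,\dots,I_s$. Let $\lv_\Sigma$ be the centralizer of $d_{I_1},\dots,d_{I_s}$ in $\g$, and put $\kk_\Sigma=\kk\cap\lv_\Sigma$. The datum with $J=[n]$ gives $\lv_\Sigma=\g$. For $p,q$ in the same block and $c\in B_J$, write $E_{pq}(c)=c(x_p)\p_q$. Comparing weights, we see that $\lv_\Sigma$ is spanned by these elements and by the $F_J\p_j$ with $j\in J$. Moreover,
\begin{equation}\label{levi}
\lv_\Sigma=\Der F_J\ltimes\bigoplus_{t=1}^s\gl(I_t,B_J),
\end{equation}
where the $E_{pq}(c)$ commute like matrix units with entries in $B_J$, and $\Der F_J$ acts on the entries. In particular,
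\begin{equation}\label{empty}
\kk_\Sigma=0\qquad\text{if }J=\varnothing .
\end{equation}
Let $Q_\Sigma$ be the lattice spanned by the $e_p-e_q$ with $p,q$ in the same block, and let $\Z^J$ be the lattice spanned by the $e_j$ with $j\in J$. The weights of $U(\lv_\Sigma)$ lie in $\Z^J\oplus Q_\Sigma$.

An $\lv_\Sigma$-module $M$ is a \emph{weight module} if $M=\bigoplus_{\lambda\in\C^n}M_\lambda$, where $d_i$ acts on $M_\lambda$ by $\lambda_i$. It is a \emph{Harish-Chandra module} if every $M_\lambda$ is finite-dimensional, and it is \emph{bounded} if $\sup_\lambda\dim M_\lambda<\infty$. If $M$ is a simple Harish-Chandra module, then so is $M^\vee=\bigoplus_\lambda M_\lambda^*$, and the same elements of $\lv_\Sigma$ annihilate both. The vectors killed by an ideal form a submodule. Hence an ideal that kills one nonzero vector of a simple module kills the whole module.

\begin{lemma}\label{dich}
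Let $X$ be $\p_q$, or $x_p\p_q$ with $p\ne q$, and suppose $X\in\lv_\Sigma$. Then $\ad X$ is locally nilpotent on $U(\lv_\Sigma)$. On a simple weight $\lv_\Sigma$-module, $X$ is either injective or locally nilpotent.
\end{lemma}
\begin{proof}
The operator $\ad X$ lowers the $q$-th coordinate of a weight by $1$, and the weights of $\g$ have all coordinates at least $-1$. This gives the first claim. It follows that the vectors killed by some power of $X$ form a submodule.
\end{proof}

By Lemma \ref{dich}, the commuting elements $\p_j$, $j\in J$, generate an Ore set in the domain $U=U(\lv_\Sigma)$. Denote the localization by $\widetilde U$, and put $\p^\alpha=\prod_{j\in J}\p_j^{\alpha_j}$ for $\alpha\in\Z^J$. This element has weight $-\alpha$. If all these $\p_j$ are injective on a weight module $M$, then $M$ embeds in $\widetilde M=\widetilde U\otimes_UM$. The space $\widetilde M_\lambda$ is the directed union of the spaces $\p^{-\beta}M_{\lambda-\beta}$ with $\beta\in\Z_+^J$. So $\widetilde M$ is bounded if $M$ is.

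Finally, let $P$ be a module over the $n$-th Weyl algebra and let $V$ be a $\gl_n$-module. The \emph{tensor module} $T(P,V)$ is $P\otimes V$, with $f\,\p/\p t_i\in W_n$ acting as
$$f\frac{\p}{\p t_i}\otimes1+\sum_{j=1}^n\frac{\p f}{\p t_j}\otimes E_{ji}.$$
We regard it as a $\g$-module through $\g\to W_n$.

\begin{theorem}\label{known}
Let $M$ be a non-trivial simple Harish-Chandra $W_n$-module.
\begin{itemize}
\item[(1)] \cite{GS} For some simple weight module $P$ over the Weyl algebra, $M$ is isomorphic either to $T(P,V)$ with $V$ a simple weight $\gl_n$-module, or to the unique simple submodule of $T(P,\Lambda^k\C^n)$ for some $k$.
\item[(2)] \cite{XL} If $M$ is bounded, then it is a simple quotient of some $T(P,V)$, where $P$ is a simple weight module and $V$ is simple and finite-dimensional.
\end{itemize}
\end{theorem}

\section{Parabolic reduction}

Let $\Sigma=(J;I_1,\dots,I_s)$ be a datum. We refine it by a set $I$ in one of two ways.
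\begin{itemize}
\item[(i)] $I$ is a non-empty subset of $J$. We remove it from $J$ and make it a new block. Put $\mathcal X=\{\p_q\mid q\in I\}$.
\item[(ii)] $I$ is a non-empty proper subset of a block $I_t$. We split that block into $I$ and $I_t\setminus I$. Put $\mathcal X=\{x_p\p_q\mid q\in I,\ p\in I_t\setminus I\}$.
\end{itemize}
Call the new datum $\Sigma'$, and call its first component $J'$.

\begin{lemma}\label{reduce}
Let $M$ be a simple Harish-Chandra $\lv_\Sigma$-module. Suppose that the elements of $\mathcal X$ are locally nilpotent on $M$, and that $\p_j$ is injective on $M$ for each $j\in J'$. Then there is $\kappa\in\C$ with the following properties.
\begin{itemize}
\item[(1)] The eigenvalues of $d_I$ on $M$ lie in $\kappa+\Z_+$, and the $\kappa$-eigenspace $M'$ is a simple $\lv_{\Sigma'}$-module.
\item[(2)] If $\kk_{\Sigma'}M'=0$, then $\kk_\Sigma M=0$.
\end{itemize}
\end{lemma}
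\begin{proof}
Decompose $\lv_\Sigma=\bigoplus_{r\geqslant-1}\lv^r$ into eigenspaces of $\ad d_I$. Then $\lv^0=\lv_{\Sigma'}$, and $\lv^{-1}$ is abelian. Write $X\in\mathcal X$ as $b\p_q$, where $b=1$ or $b=x_p$, and put
$$\nn_X=\{c(b)\p_q\mid c\in B_{J'}\},\qquad \ft_X=\{c(x_q)\p_q\mid c\in B_{J'}\}.$$
Then $\lv^{-1}=\sum_{X\in\mathcal X}\nn_X$. The formula $[c'(b)\p_q,c(x_q)\p_q]=c(c'(b))\p_q$ shows that
\begin{equation}\label{gauge}
[\nn_X,\ft_X]\subset\nn_X=[X,\ft_X].
\end{equation}

Fix $\lambda$ with $M_\lambda\ne0$, and choose $N$ such that $X^NM_\lambda=0$ for all $X\in\mathcal X$. Let $S$ be the sum of the spaces $M_{\lambda+\beta}$ with $\beta\in\Z_+^{J'}$. The operator $\p^\beta$ commutes with $X$ and embeds $M_{\lambda+\beta}$ in $M_\lambda$. Hence $X^NS=0$. Also $\ft_XS\subset S$, so the annihilator of $S$ in $U(\nn_X)$ is stable under $\ad\ft_X$.

We claim that $X^{N-r}\nn_X^{\,r}S=0$ for $0\leqslant r\leqslant N$. Suppose this holds for some $r<N$. For $u\in\nn_X^{\,r}$ and $Z\in\ft_X$, the element
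$$[X^{N-r}u,Z]=(N-r)X^{N-r-1}[X,Z]\,u+X^{N-r}[u,Z]$$
kills $S$. By \eqref{gauge}, the last term kills $S$ and $[X,Z]$ runs over $\nn_X$. This proves the claim for $r+1$.

Thus $\nn_X^NM_\lambda=0$ for each $X$. Since $\lv^{-1}$ is abelian and $\mathcal X$ is finite, a power of $\lv^{-1}$ kills $M_\lambda$. So some nonzero weight vector is killed by $\lv^{-1}$. Let $\kappa$ be its $d_I$-eigenvalue, and put $\lv^+=\bigoplus_{r>0}\lv^r$. By the PBW theorem and the simplicity of $M$, all eigenvalues of $d_I$ lie in $\kappa+\Z_+$. For the same reason, $M=U(\lv^+)M''$ for every nonzero $\lv^0$-submodule $M''$ of $M'$. This forces $M''=M'$ and proves (1).

Suppose that $\kk_{\Sigma'}M'=0$. As $\kk_\Sigma$ is an ideal and $\lv^{-1}M'=0$, we have
$$\kk_\Sigma M=U(\lv^+)\,\kk_\Sigma M'\subset\lv^+M .$$
So the submodule $\kk_\Sigma M$ does not contain $M'$, and it must be zero.
\end{proof}

We call an $\lv_\Sigma$-module \emph{reduced} if, for every $\beta\in Q_\Sigma$, some element $u_\beta$ of weight $\beta$ in $U(\gl(I_1)\oplus\dots\oplus\gl(I_s))$ acts injectively on it. Here $\gl(I_t)$ is spanned by the $x_p\p_q$ with $p,q\in I_t$. Note that $u_\beta$ commutes with $\p_j$ for $j\in J$.

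\begin{lemma}\label{reduced}
Let $M$ be a simple Harish-Chandra $\lv_\Sigma$-module on which all $\p_j$, $j\in J$, are injective. Then there are a datum $\Sigma'$ with the same set $J$ and a reduced simple $\lv_{\Sigma'}$-module $M'\subset M$ such that $\kk_{\Sigma'}M'=0$ implies $\kk_\Sigma M=0$. If the $\p_j$ are bijective on $M$, then they are bijective on $M'$.
\end{lemma}
\begin{proof}
On each block, draw an arrow from $q$ to $p\neq q$ whenever $x_p\p_q$ is injective on $M$. A path from $q$ to $p$ gives an injective product of weight $e_p-e_q$. So $M$ is reduced if all these directed graphs are strongly connected.

Otherwise some block has a non-empty proper subset $I$ that no arrow leaves. By Lemma \ref{dich}, Lemma \ref{reduce} applies to this $I$ in case (ii). It replaces $M$ by an eigenspace of $d_I$, and $d_I$ commutes with all $\p_j$, $j\in J$. The number of blocks has increased, so the process stops.
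\end{proof}

\section{Modules with injective partial derivatives}

In this section we fix $\Sigma$ and write $U=U(\lv_\Sigma)$. Let
$$C=\{z\in U\mid[\p_j,z]=0\text{ for all }j\in J\},$$
and let $C_+$ be the span of the weight vectors of positive degree in $C$.

\begin{lemma}\label{trace}
Suppose that $|J|\geqslant2$. Let $M$ be a Harish-Chandra $\lv_\Sigma$-module on which all $\p_j$, $j\in J$, are bijective. If $z\in C_+$ has weight $\alpha\in\Z^J$, then $\p^\alpha z$ has trace zero on every weight space of $M$.
\end{lemma}
\begin{proof}
Fix a weight $\lambda$. For any $z\in C$ of weight $\alpha\in\Z^J$, put $\tau(z)=\tr(\p^\alpha z|M_\lambda)$. The operator $\p^\alpha z$ commutes with the $\p_j$, so $\tau(z)$ does not change when $\lambda$ is moved by $\Z^J$. Take $a\ne b$ in $J$ and let $E=x_a\p_b$. Since $[\p_j,E]=\delta_{ja}\p_b$, the operator $\ad E$ preserves $C$. We claim that
\begin{equation}\label{key}
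\tau([E,z])=\alpha_a\,\tau(z).
\end{equation}

The weight of $[E,z]$ is $\alpha'=\alpha+e_a-e_b$. Put $w=\p^{\alpha'}z$. From $[\p^{\alpha'},E]=(\alpha_a+1)\p^\alpha$ we get
\begin{equation}\label{step}
\p^{\alpha'}[E,z]=[E,w]+(\alpha_a+1)\p^\alpha z .
\end{equation}
For $\mu\in\lambda+\Z^J$, let $f(\mu)=\tr(wE|M_\mu)$. Conjugating by $\p_j$ gives
$$f(\mu-e_j)=\tr(\p_j^{-1}wE\p_j|M_\mu)=f(\mu)-\delta_{ja}\tr(\p_a^{-1}\p_bw|M_\mu)=f(\mu)-\delta_{ja}\tau(z).$$
As $w$ has weight $e_b-e_a$, it follows that
$$\tr([E,w]|M_\lambda)=f(\lambda-e_a+e_b)-f(\lambda)=-\tau(z).$$
Taking traces in \eqref{step} now proves \eqref{key}.

Iterating \eqref{key}, we obtain
$$\tau\big((\ad E)^kz\big)=\alpha_a(\alpha_a+1)\cdots(\alpha_a+k-1)\,\tau(z).$$
The left side vanishes for large $k$, by Lemma \ref{dich}. If $z$ has positive degree, we can choose $a$ with $\alpha_a\geqslant1$. Then $\tau(z)=0$.
\end{proof}

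\begin{lemma}\label{projector}
Suppose that $J\neq\varnothing$. Let $M$ be an $\lv_\Sigma$-module on which all $\p_j$, $j\in J$, are bijective. If $v\in M$ satisfies $C_+v=0$, then $\kk_\Sigma v=0$.
\end{lemma}
\begin{proof}
We may assume that $1\in J$. For $j\in J$, put $X_j=(x_j\p_1)\p_1^{-1}\in\widetilde U$. This element has weight $e_j$, and for $i\in J$ and $m\in\N$ we have
\begin{equation}\label{coord}
[\p_i,X_j]=\delta_{ij},\qquad \p_1^{\,m}X_j=(x_j\p_1+m\delta_{1j})\,\p_1^{\,m-1}.
\end{equation}
For $\beta\in\Z_+^J$, let $X^\beta=\prod_jX_j^{\beta_j}$, with the factors in a fixed order.

Let $k\in\kk_\Sigma$ be a weight vector of degree $r+1$, where $r\geqslant0$. Put $k_\beta=\prod_j(\ad\p_j)^{\beta_j}(k)$. This is an element of $\kk_\Sigma$ of degree $r+1-|\beta|$, so it is zero when $|\beta|>r$. Define
$$z=\p_1^{\,r}\sum_{|\beta|\leqslant r}\frac{(-1)^{|\beta|}}{\beta!}\,X^\beta k_\beta .$$
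The second formula in \eqref{coord} shows that $z\in U$. The first gives
$$[\p_i,X^\beta k_\beta]=\beta_iX^{\beta-e_i}k_\beta+X^\beta k_{\beta+e_i},$$
and these terms cancel in $[\p_i,z]$. Since $z$ has degree $1$, we conclude that $z\in C_+$ and $zv=0$. By induction on $r$, we have $k_\beta v=0$ for $\beta\ne0$. Hence $\p_1^{\,r}kv=0$, and so $kv=0$.
\end{proof}

\begin{theorem}\label{ranktwo}
Suppose that $|J|\geqslant2$, and let $M$ be a simple Harish-Chandra $\lv_\Sigma$-module. Assume either that all $\p_j$, $j\in J$, are bijective on $M$, or that they are all injective and $M$ is bounded. Then $\kk_\Sigma M=0$.
\end{theorem}
\begin{proof}
By Lemma \ref{reduced} we may assume that $M$ is reduced. In both cases $\widetilde M$ is a Harish-Chandra module containing $M$, and the $\p_j$ are bijective on it.

Fix $\lambda$ with $\widetilde M_\lambda\ne0$. Consider the operators $\p^\alpha z$ on $\widetilde M_\lambda$, where $z\in C_+$ has weight $\alpha\in\Z^J$. Their span is closed under multiplication, because $(\p^\alpha z)(\p^{\alpha'}z')=\p^{\alpha+\alpha'}zz'$. By Lemma \ref{trace} it consists of operators of trace zero, hence of nilpotent operators. By Engel's theorem they have a common null vector in $\widetilde M_\lambda$. Multiplying this vector by a suitable $\p^\beta$, we obtain a nonzero $v\in M$ that is killed by all such $z$.

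Now let $z\in C_+$ have an arbitrary weight $\alpha+\beta$, with $\alpha\in\Z^J$ and $\beta\in Q_\Sigma$. Then $u_{-\beta}z$ lies in $C_+$ and has weight $\alpha$. So $u_{-\beta}zv=0$, and therefore $zv=0$. Thus $C_+v=0$. Lemma \ref{projector}, applied to $\widetilde M$, gives $\kk_\Sigma v=0$. Hence $\kk_\Sigma M=0$.
\end{proof}

Lemma \ref{trace} needs two indices in $J$. For a single index we use condition \eqref{C} instead. For the rest of this section, assume that \eqref{C} holds and $J=\{1\}$. Write $x=x_1$, $\p=\p_1$ and $B=B_{\{1\}}$.

By Lemma \ref{onevar}, $\Der F_J=W_1$. Let $\fb$ be the kernel of the homomorphism $B\to\C[t_1]$, $c\mapsto\overline{c(1)}$. It is a $W_1$-stable graded ideal that lies in positive degrees. By \eqref{levi},
$$\kk_\Sigma=\bigoplus_{t=1}^s\gl(I_t)\otimes\fb .$$
The subspace $\fa=\operatorname{span}\{E_{qq}(c)\mid q\ne1,\ c\in\fb\}$ is an abelian subalgebra normalized by $W_1$.

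\begin{lemma}\label{diagonal}
Let $M$ be a weight $\lv_\Sigma$-module on which $\p$ is bijective, and suppose that $\dim M_\lambda\leqslant N$ for all $\lambda$. Then $\fa^NM=0$.
\end{lemma}
\begin{proof}
We first show that the elements of $\fa$ are nilpotent on $M$. Fix $q\ne1$. Let $c\in\fb$ be homogeneous of degree $e\geqslant1$, with $\p c=0$. Put $z=E_{qq}(c)$ and $z'=E_{qq}(L_xc)$. Then
$$[\p,z]=0,\qquad[\p,z']=z,\qquad[z',z]=0 .$$
The operators $Z=\p^ez$ and $Y=\p^{e+1}z'$ preserve each weight space, and
$$[Y,Z]=\p^{e+1}[z',\p^e]\,z=-eZ^2 .$$
Hence $eZ^{k+2}=[Z,YZ^k]$ has trace zero on each weight space, for every $k\geqslant0$. So $Z$ is nilpotent on each weight space, which gives $z^NM=0$.

The operators from $\fa$ generate a commutative subalgebra of $\End M$, on which $W_1$ acts by derivations. In characteristic zero the nilradical is stable under derivations. Therefore
$$\fb'=\{c\in\fb\mid E_{qq}(c)\text{ is nilpotent on }M\}$$
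is a $W_1$-submodule, and we have just seen that it contains $\fb\cap\ker\p$. Let $c\in\fb$ be homogeneous, with $c_0=\p^rc\ne0$ and $\p c_0=0$. Then $c_0\in\fb$ has some degree $e\geqslant1$. The element $c_1=(x^{r+1}\p)c_0$ lies in $\fb'$ and satisfies $\p^rc_1=(r+1)!\,e\,c_0$. So $c$ differs from a multiple of $c_1$ by an element killed by $\p^r$. Induction on $r$ gives $\fb'=\fb$.

It remains to bound the length of a nonzero product. Fix $\lambda$ and put $S_k=M_{\lambda+ke_1}$ for $k\in\Z$. Let $u$ be a product of homogeneous elements of $\fa$, possibly empty, of total degree $e$. Put
$$P_u(k)=\p^{k+e}u\,\p^{-k}|_{S_0}\in\End S_0 .$$
The difference $P_u(k+1)-P_u(k)$ is the analogous function for $[\p,u]$, evaluated at $k+1$. As $\ad\p$ is locally nilpotent, $P_u(k)$ is a polynomial in $k$. So $\dim uS_k$ has a constant value $\rk u\leqslant N$ for large $k$, and $\rk u=0$ only if $uS_k=0$ for all $k$.

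Let $a\in\fa$ be homogeneous of degree $e'$. It commutes with $u$, so it maps $uS_k$ into $uS_{k+e'}$. If $\rk(au)=\rk u$, this map is injective for all large $k$. Since $a$ is nilpotent, this forces $\rk u=0$. Thus each further factor lowers a positive rank, and every product of $N$ factors kills $S_0=M_\lambda$.
\end{proof}

\begin{theorem}\label{rankone}
Suppose that \eqref{C} holds and $J=\{1\}$. Let $M$ be a simple Harish-Chandra $\lv_\Sigma$-module on which $\p_1$ is bijective. Then $\kk_\Sigma M=0$.
\end{theorem}
\begin{proof}
By Lemma \ref{reduced} we may assume that $M$ is reduced. The weights of $M$ lie in one coset of $\Z e_1\oplus Q_\Sigma$. The injective operators $\p^{\pm1}$ and $u_\beta$ show that all weight spaces in this coset have the same dimension $N$. Lemma \ref{diagonal} gives $\fa^NM=0$. It follows that $(\ad\fa)^{2N-1}$ vanishes on $\End M$.

For $r\geqslant1$, let $\fs_r=\bigoplus_t\fsl(I_t)\otimes\fb^r$. This is an ideal of $\lv_\Sigma$, and $[\fs_r,\fs_r]\subset\fs_{r+1}$. Let $p\ne q$ lie in the same block. Since $[E_{pp}(c),E_{pq}(c')]=E_{pq}(cc')$, the space $E_{pq}(\fb^{2N-1})$ kills $M$. Taking brackets with $E_{qp}(1)$, we get $\fs_{2N-1}M=0$.

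Suppose that $\fs_{r+1}M=0$ for some $r\geqslant1$, so that $\fs_r$ acts by commuting operators. Put $H(c)=E_{pp}(c)-E_{qq}(c)$. For $c_1,\dots,c_N\in\fb^r$, the product $H(c_1)\cdots H(c_N)$ kills $M$. Hence so does
$$(\ad E_{pq}(1))^N\big(H(c_1)\cdots H(c_N)\big)=(-2)^NN!\,E_{pq}(c_1)\cdots E_{pq}(c_N).$$
Thus $\fs_r$ is a finite sum of subspaces whose $N$-th powers kill $M$. As these subspaces commute on $M$, a power of $\fs_r$ kills $M$. So $\fs_r$ kills a nonzero vector, and therefore $\fs_rM=0$.

By descending induction, $\fs_1M=0$. Now $\kk_\Sigma=\fs_1+\fa$ gives $\kk_\Sigma^NM=0$, and hence $\kk_\Sigma M=0$.
\end{proof}

\section{Classification of Harish-Chandra modules}

\begin{theorem}\label{main}
Let $F$ be the free algebra on $n$ generators in a unital variety $\V$, and let $M$ be a simple Harish-Chandra module over $\Der F$. Assume one of the following.
\begin{itemize}
\item[(1)] $\V$ satisfies \eqref{C}. For instance, $\V$ is a variety of associative, alternative, Jordan or Poisson algebras.
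\item[(2)] $n\geqslant2$ and $M$ is bounded.
\end{itemize}
Then $M$ is the pull-back of a simple $W_n$-module.

Consequently, if $M$ is non-trivial, it is isomorphic to a tensor module $T(P,V)$ or to the unique simple submodule of some $T(P,\Lambda^k\C^n)$, where $P$ and $V$ are simple weight modules. If $M$ is also bounded, it is a simple quotient of some $T(P,V)$ with $\dim V<\infty$.
\end{theorem}
\begin{proof}
By Theorem \ref{known}, it is enough to prove that $\kk M=0$.

(1) We show that $\kk_\Sigma M=0$ for every datum $\Sigma$ and every simple Harish-Chandra $\lv_\Sigma$-module $M$, by induction on $|J|$. The case $J=\varnothing$ is \eqref{empty}.

Let $I$ be the set of $j\in J$ for which $\p_j$ is not injective on $M$. If $I\ne\varnothing$, Lemma \ref{dich} allows us to apply Lemma \ref{reduce} in case (i), and the induction hypothesis finishes the proof. The same argument applies to $M^\vee$. So we may assume that all $\p_j$, $j\in J$, are injective on both $M$ and $M^\vee$. They are then bijective on $M$, and Theorem \ref{ranktwo} or Theorem \ref{rankone} applies.

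(2) Let $J$ be the set of $j\in[n]$ for which $\p_j$ is injective on $M$. Define $J^\vee$ in the same way for $M^\vee$. If $J=[n]$, we apply Theorem \ref{ranktwo} directly. Otherwise, Lemma \ref{reduce} with $I=[n]\setminus J$ gives a simple bounded module $M'$ for the datum $\Sigma'=(J;I)$, on which the $\p_j$, $j\in J$, are injective. If $|J|\ne1$, then $\kk_{\Sigma'}M'=0$ by \eqref{empty} or Theorem \ref{ranktwo}, and so $\kk M=0$. The same holds if $|J^\vee|\ne1$. We may therefore assume that $J=\{1\}$ and $J^\vee=\{j\}$.

Suppose that $j\ne1$. Then $\p_1$ is locally nilpotent on $M^\vee$, and hence on the subspace $(M')^\vee$. Apply Lemma \ref{reduce} to $(M')^\vee$ and the subset $\{1\}$. By \eqref{empty}, $\kk_{\Sigma'}$ kills $(M')^\vee$. So it kills $M'$, and $\kk M=0$.

Suppose that $j=1$. Lemma \ref{reduce} then applies to both $M$ and $M^\vee$ with $I=\{2,\dots,n\}$, so $d_I$ has only finitely many eigenvalues on $M$. Let $a$ be a product of $m$ copies of $x_2$. For large $m$, the element $a\p_2$ kills $M$. So do $(\ad\p_2)^m(a\p_2)=m!\,\p_2$ and $[\p_2,x_2\p_1]=\p_1$. This contradicts $1\in J$, so this case does not occur.
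\end{proof}

Conversely, every simple Harish-Chandra $W_n$-module is a simple Harish-Chandra $\Der F$-module. So in case (1) the two sets of isomorphism classes coincide. We close with three remarks on the hypotheses.

First, finite multiplicities are needed. Let $F$ be the free associative algebra with $n\geqslant2$, and let $U_0$ be the centralizer of $\h$ in $U(\g)$. This is a domain of countable dimension over $\C$, so its Jacobson radical is nil and therefore zero. Hence the element $([x_1,x_2]\p_1)\cdot\p_2$ of $U_0$ acts non-trivially on some simple $U_0$-module. On that module $\h$ acts by scalars, by Dixmier's form of Schur's lemma. It is therefore a weight space of a simple weight $\g$-module, on which $\kk$ acts non-trivially.

Second, the condition $n\geqslant2$ cannot be removed from (2). Let $\V$ be the variety of all algebras with one product and an identity, and let $F$ be free on one generator $x$. The algebra $B=B_{\{1\}}$ is freely generated by the $L_w$ and $R_w$, where $w$ runs over the non-constant monomials. For $\mu\in\C\setminus\Z$, the operator $D=d/dt$ is bijective on $S=t^\mu\C[t^{\pm1}]$. Define a homomorphism $\psi:B\to\End S$ by
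$$\psi(L_a)=\bar a,\qquad\psi(R_a)=D^{-1}\bar aD .$$
For $f,g\in\C[t]$ we have $[fD,g]=fg'$ and $[fD,D^{-1}gD]=D^{-1}fg'D$. So $a\p_x\mapsto\bar aD$ and $\psi$ together define an action on $S$ of the Lie algebra $\Der F\ltimes B$ from \eqref{levi}.

Let $\delta=y\p_x$. The map $a\p_x\mapsto a\p_x+\delta(a)\p_y$ is a homomorphism $\Der F\to\Der F\ltimes B$, because its value is the unique extension of $a\p_x$ whose bracket with $\delta$ kills $x$. In this way $S$ becomes a $\Der F$-module with one-dimensional weight spaces. The element $\p_x$ acts as $D$. The element $((xx)x-x(xx))\p_x$ of $\kk$ acts as
$$[\psi(L_x),\psi(R_x)]=[t,\,t-D^{-1}]=-D^{-2}.$$
Hence $S$ is simple and bounded, and it does not factor through $W_1$.

Third, our argument leaves one case open: unbounded simple Harish-Chandra modules when $n\geqslant2$ and $\V$ does not satisfy \eqref{C}. By the proof of Theorem \ref{main}(1), an exception could arise only when the reduction ends at a datum with $|J|=1$.

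\begin{thebibliography}{ZSSS}

\bibitem[BF]{BF} Y. Billig, V. Futorny, Classification of irreducible representations of Lie algebra of vector fields on a torus, J. Reine Angew. Math. 720 (2016), 199--216.

\bibitem[CG]{CG} A. Cavaness, D. Grantcharov, Bounded weight modules of the Lie algebra of vector fields on $\C^2$, arXiv:1611.01821.

\bibitem[DMP]{DMP} I. Dimitrov, O. Mathieu, I. Penkov, On the structure of weight modules, Trans. Amer. Math. Soc. 352 (2000), 2857--2869.

\bibitem[Di]{Di} J. Dixmier, Enveloping Algebras, Grad. Stud. Math. 11, Amer. Math. Soc., 1996.

\bibitem[Fe]{Fe} S. Fernando, Lie algebra modules with finite-dimensional weight spaces I, Trans. Amer. Math. Soc. 322 (1990), 757--781.

\bibitem[GS]{GS} D. Grantcharov, V. Serganova, Simple weight modules with finite weight multiplicities over the Lie algebra of polynomial vector fields, J. Reine Angew. Math. 792 (2022), 93--114.

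\bibitem[Ko]{Ko} M. Kontsevich, Formal (non)commutative symplectic geometry, The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993, 173--187.

\bibitem[LX]{LX} R. L\"u, Y. Xue, Bounded weight modules over the Lie superalgebra of Cartan W-type, Algebr. Represent. Theory 26 (2023), 763--781.

\bibitem[Ma1]{Ma1} O. Mathieu, Classification of Harish-Chandra modules over the Virasoro Lie algebra, Invent. Math. 107 (1992), 225--234.

\bibitem[Ma2]{Ma2} O. Mathieu, Classification of irreducible weight modules, Ann. Inst. Fourier 50 (2000), 537--592.

\bibitem[MSS]{MSS} S. Morita, T. Sakasai, M. Suzuki, Abelianizations of derivation Lie algebras of the free associative algebra and the free Lie algebra, Duke Math. J. 162 (2013), 965--1002.

\bibitem[PS]{PS} I. Penkov, V. Serganova, Weight representations of the polynomial Cartan type Lie algebras $W_n$ and $\bar S_n$, Math. Res. Lett. 6 (1999), 397--416.

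\bibitem[SST]{SST} S. Sam, A. Snowden, P. Tosteson, Polynomial representations of the Witt Lie algebra, arXiv:2210.00399.

\bibitem[XL]{XL} Y. Xue, R. L\"u, Classification of simple bounded weight modules of the Lie algebra of vector fields on $\C^n$, Israel J. Math. 253 (2023); arXiv:2001.04204.

\bibitem[ZSSS]{ZSSS} K. Zhevlakov, A. Slin'ko, I. Shestakov, A. Shirshov, Rings That Are Nearly Associative, Academic Press, 1982.

\end{thebibliography}

\end{document}
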